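\documentclass[11pt,draftcls,onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[mathscr]{eucal}

\newcommand{\diag}{\operatorname{diag}}
\newcommand{\PP}{\mathscr{P}}
\newtheorem{cor}{Corollary}
\newtheorem{exmp}{Example}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newcommand{\case}[1]{\par\smallskip\emph{Case: #1}\quad}
\newcommand{\rem}{\paragraph*{Remarks}}

\begin{document}
\title{Symmetric Word Equations in $2\times2$ Positive Definite Matrices: Finiteness Without Uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Positive definite solutions $X$ of the matrix equation $S(X,B)=P$ are counted, where $S$ is a palindromic word and $B$ and $P$ are positive definite $2\times2$ matrices. Armstrong and Hillar conjectured that the solution is always unique in this size. The conjecture is shown to be false: the word $X^aB^bX^cB^bX^a$ gives unique solutions if and only if $c\leq 6a$. Every $2\times2$ equation is shown to have finitely many solutions. For each $N$, however, the proportion of palindromes of length $L$ that admit an equation with at least $N$ solutions tends to one as $L\to\infty$.
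\end{abstract}

\section{Introduction}\label{sec:Intro}
This paper concerns equations $S(X,B)=P$ in which $B$ and $P$ are given positive definite matrices, $X$ is an unknown positive definite matrix, and $S$ is a \emph{symmetric word}, one that reads the same in both directions. The basic example is $XBX=P$, whose solution is the geometric mean of $B^{-1}$ and $P$. Hillar and Johnson~\cite{HJ04} proved that every such equation has a solution, and conjectured that the solutions are finite in number and in fact unique. Lawson and Lim~\cite{LL06} proved uniqueness when $X$ occurs at most five times. Armstrong and Hillar~\cite{AH07} showed that the real equation has Brouwer degree one, so that generically the number of solutions is finite and odd. They also found $3\times3$ equations with several solutions, and conjectured that uniqueness survives for $2\times2$ matrices, the only size left undecided.

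We disprove the Armstrong--Hillar conjecture. The equation $XBX^qBX=P$ is uniquely solvable for all $2\times2$ data when $q\leq6$, but not when $q\geq7$. Moreover, the failure is typical. For any $N$, almost every long symmetric word admits $2\times2$ data with at least $N$ solutions. What does hold in size two is the finiteness conjectured by Hillar and Johnson, which we prove for all data.

Two of our techniques come from earlier work. Detecting a second solution by a negative Jacobian is the method of~\cite{AH07}. Replacing a sum of positive terms by its leading exponent is the familiar passage to the max-plus limit~\cite{Viro01}. Here it turns a word into an Ising chain at zero temperature, whose relation to the excursions of a random walk is well known in statistical physics~\cite{FLM01}.

The rest of this section fixes notation and expands the entries of a word as sums over paths. Section~\ref{sec:Sufficient} gives conditions on leading exponents, Lemma~\ref{lem:Sufficient}, that force $N$ solutions. Section~\ref{sec:Two} decides uniqueness for the words $X^aB^bX^cB^bX^a$. Section~\ref{sec:General} proves finiteness for all words and verifies the conditions of Lemma~\ref{lem:Sufficient} for almost all of them. Section~\ref{sec:Conclusions} summarizes the results and lists what remains open.

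\subsection{Symmetric Word Equations}\label{sec:Intro:Words}
Throughout, $S=s_1s_2\cdots s_L$ is a word in the letters $X$ and $B$ with $s_j=s_{L+1-j}$, in which $X$ occurs $m\geq1$ times. Thus
\begin{equation}\label{halves}
S=V\,C\,V^{\rm rev},
\end{equation}
where $V$ has length $\ell\equiv\lfloor L/2\rfloor$, $V^{\rm rev}$ is its reversal, and $C$ is empty or a single letter. By~(\ref{halves}), $S(X,B)$ is Hermitian positive definite whenever $X$ and $B$ are.

A \emph{solution} always means a Hermitian positive definite solution. Define the \emph{multiplicity}, $\nu(S)$, to be the supremum of the number of solutions of
\begin{equation}\label{equation}
S(X,B)=P
\end{equation}
over all positive definite $2\times2$ matrices $B$ and $P$. The Armstrong--Hillar conjecture asserts that $\nu(S)=1$ for every $S$.

Let $\PP$ be the set of real symmetric positive definite $2\times2$ matrices of determinant one. It is a surface diffeomorphic to $\mathbb{R}^2$. For $B\in\PP$ the \emph{word map} is
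\[ \Phi:\PP\to\PP,\qquad \Phi(X)\equiv S(X,B)\,. \]

\subsection{Path Expansions}\label{sec:Intro:Paths}
Index the rows and columns of a $2\times2$ matrix by $+1$ and $-1$, abbreviated $+$ and $-$. A \emph{path} is a sequence $\sigma=(\sigma_0,\ldots,\sigma_L)$ of signs such that $\sigma_{j-1}=\sigma_j$ whenever $s_j=B$. The path \emph{switches} at $j$ if $\sigma_{j-1}\neq\sigma_j$, and $k(\sigma)$ denotes its number of switches. When $B$ is diagonal,
\begin{equation}\label{expansion}
S(X,B)_{\varepsilon\varepsilon'}=\sum_{\sigma_0=\varepsilon,\ \sigma_L=\varepsilon'}\ \prod_{j=1}^L (s_j)_{\sigma_{j-1}\sigma_j}\,.
\end{equation}

\begin{lem}\label{lem:Normal}
The solutions of any $2\times2$ equation~(\ref{equation}) are in bijection with those of an equation in which $B,P\in\PP$, $B$ is diagonal, and $P_{+-}\geq0$. For such data the following statements hold.

1)\quad Every solution lies in $\PP$.

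2)\quad If $P_{+-}>0$ then every solution has $X_{+-}>0$. If $P_{+-}=0$ then there is exactly one solution, and it is diagonal.

3)\quad The word map is proper; i.e., preimages of compact sets are compact.
\end{lem}
\begin{IEEEproof}
The word is homogeneous in each letter, so we may scale $B$ and $P$ to have determinant one. Every solution then has determinant one. A unitary change of basis makes $B=\diag(\beta,1/\beta)$, and a further diagonal unitary change makes $P_{+-}\geq0$.

If $X_{+-}\geq0$ then all terms in~(\ref{expansion}) are nonnegative. Hence $S(X,B)_{+-}\geq0$, with equality only when $X_{+-}=0$, and the two constant paths give
\begin{equation}\label{diagonal_bounds}
S(X,B)_{++}\geq\beta^{L-m}X_{++}^m\,,\qquad S(X,B)_{--}\geq\beta^{m-L}X_{--}^m\,.
\end{equation}
Any other $X$ is conjugate to one with $X_{+-}\geq0$ by a diagonal unitary matrix, which commutes with $B$. Therefore~(\ref{diagonal_bounds}) always holds, and $S(X,B)_{+-}$ is always a positive multiple of $X_{+-}$. This proves 1) and 2), since a diagonal equation clearly has exactly one diagonal solution. Statement 3) follows from~(\ref{diagonal_bounds}), because the matrices in $\PP$ whose diagonal entries are at most a given constant form a compact set.
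\end{IEEEproof}

\subsection{Leading Exponents}\label{sec:Intro:Exponents}
For $t>1$, $\mu\in\mathbb{R}$ and $u>0$, define matrices in $\PP$ by
\begin{equation}\label{family}
B_t\equiv\begin{bmatrix}t&0\\0&t^{-1}\end{bmatrix},\qquad
X_t(\mu,u)\equiv\begin{bmatrix}\gamma\,t^{\mu-1}&t^{-u}\\ t^{-u}&\gamma\,t^{1-\mu}\end{bmatrix},\qquad
\gamma\equiv\sqrt{1+t^{-2u}}\,.
\end{equation}
For fixed $t$, distinct pairs $(\mu,u)$ give distinct matrices. Put $\xi_j=1$ if $s_j=B$ and $\xi_j=\mu-1$ if $s_j=X$. The path $\sigma$ contributes $\gamma^{m-k(\sigma)}\,t^{d(\sigma)}$ to~(\ref{expansion}), where its \emph{exponent} is
\begin{equation}\label{exponent}
d(\sigma)\equiv\sum_{j=1}^L\xi_j\,\frac{\sigma_{j-1}+\sigma_j}{2}\;-\;u\,k(\sigma)\,.
\end{equation}
Since $S$ is symmetric, the reversal of a path is a path with the same exponent. The \emph{leading exponents} of the diagonal entries are the continuous functions
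\[ D_\varepsilon(\mu,u)\equiv\max\{d(\sigma):\sigma_0=\sigma_L=\varepsilon\}\,,\qquad\varepsilon=\pm1\,. \]
The sum~(\ref{expansion}) has at most $2^m$ terms, all positive, and $1\leq\gamma\leq\sqrt2$. Consequently,
\begin{equation}\label{approx}
0\;\leq\;\log_t S\big(X_t(\mu,u),B_t\big)_{\varepsilon\varepsilon}-D_\varepsilon(\mu,u)\;\leq\;\tfrac32\,m\log_t2\,.
\end{equation}
The error tends to zero as $t\to\infty$, uniformly in $\mu$ and $u$.

\section{Sufficient Conditions for Many Solutions}\label{sec:Sufficient}
A matrix in $\PP$ with positive off-diagonal entry is determined by its diagonal. To produce many solutions it is therefore enough to produce the same two diagonal entries many times. We use $\mu$ to adjust their size and $u$ to adjust their ratio. The tool is the Poincar\'e--Miranda theorem~\cite{Mir40}: two continuous functions on a rectangle have a common zero if the first has opposite signs on the left and right sides and the second has opposite signs on the top and bottom.

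\begin{lem}\label{lem:Sufficient}
Let $\mu_1>0$ and $0<u_0<u_1<\cdots<u_N$. Suppose that the leading exponents of $S$ satisfy two conditions.

1)\quad There is a constant $\kappa$ such that
\begin{equation}\label{separation}
D_+(0,u)<\kappa<D_+(\mu_1,u)\quad\mbox{for $u_0\leq u\leq u_N$.}
\end{equation}

2)\quad For $r=0,\ldots,N$,
\begin{equation}\label{alternation}
(-1)^r\big(D_+(\mu,u_r)-D_-(\mu,u_r)\big)>0\quad\mbox{for $0\leq\mu\leq\mu_1$.}
\end{equation}
Then~(\ref{equation}) has at least $N$ solutions for some $B,P\in\PP$.
\end{lem}
\begin{IEEEproof}
Let $f_\varepsilon(\mu,u)\equiv\log_tS(X_t(\mu,u),B_t)_{\varepsilon\varepsilon}$. Conditions~(\ref{separation}) and~(\ref{alternation}) are strict inequalities between continuous functions on compact sets. By~(\ref{approx}) we can fix $t$ so large that they remain true with $f_\pm$ in place of $D_\pm$.

Apply the Poincar\'e--Miranda theorem to $f_+-\kappa$ and $f_+-f_-$ on each rectangle
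\[ [0,\mu_1]\times[u_{r-1},u_r]\,,\qquad r=1,\ldots,N. \]
Each rectangle contains a common zero, which lies in its interior because the boundary inequalities are strict. These zeros give $N$ distinct matrices $X_t(\mu,u)$. For each of them, $S(X_t(\mu,u),B_t)$ has determinant one, a positive off-diagonal entry, and both diagonal entries equal to $t^\kappa$. All $N$ values are therefore the same matrix $P$.
\end{IEEEproof}

\rem The two conditions concern different parts of the word. We will see that~(\ref{alternation}) is guaranteed by a suitable prefix, whatever follows it, while~(\ref{separation}) is guaranteed by averages over the whole word.

\section{Words With Two Blocks of the Letter $B$}\label{sec:Two}
Consider the words
\begin{equation}\label{two_blocks}
S=X^aB^bX^cB^bX^a\,,\qquad a,b,c\geq1\,.
\end{equation}
Raising to a positive power is a diffeomorphism of $\PP$. After renaming $X^a$ as $X$ and $B^b$ as $B$, the word map becomes
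\begin{equation}\label{Psi}
\Psi(X)\equiv XBX^qBX\,,\qquad q\equiv c/a\,.
\end{equation}
For every $B\in\PP$ this is a smooth map of $\PP$ to itself, and it is proper by Lemma~\ref{lem:Normal}. For $\lambda>0$ and real $p$ we write
\[ [p]\equiv\frac{\lambda^p-\lambda^{-p}}{\lambda-\lambda^{-1}}\,, \]
with $[p]=p$ when $\lambda=1$. Note that $[p]>0$ for $p>0$ and that
\begin{equation}\label{bracket_identity}
[q]-[q-2]=\lambda^{q-1}+\lambda^{1-q}\,.
\end{equation}

\subsection{Main Result on Uniqueness}\label{sec:Two:Main}
Within the family~(\ref{two_blocks}), uniqueness depends only on the ratio $c/a$.

\begin{thm}[Threshold for uniqueness]\label{thm:Threshold}
The word $S=X^aB^bX^cB^bX^a$ satisfies $\nu(S)=1$ if $c\leq6a$, and $\nu(S)\geq3$ if $c>6a$.
\end{thm}
\begin{IEEEproof}
By Lemma~\ref{lem:Normal} it suffices to count preimages under $\Psi$. Given $X,B\in\PP$, rotate coordinates so that
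\begin{equation}\label{frame}
X=\begin{bmatrix}\lambda&0\\0&\lambda^{-1}\end{bmatrix},\qquad
B=\begin{bmatrix}\alpha&g\\g&\delta\end{bmatrix},\qquad\alpha\delta=1+g^2\,.
\end{equation}
Lemma~\ref{lem:Jacobian} (Section~\ref{sec:Two:Jacobian} below) shows that the Jacobian of $\Psi$ at $X$ is
\begin{equation}\label{Jacobian}
J=(q+2)\Big([q]+\alpha^2\lambda^{q+1}+\delta^2\lambda^{-q-1}\Big)+g^2K\,,
\end{equation}
where
\begin{IEEEeqnarray}{rCl}
K&\equiv&4[q]+(2-q)\big(\lambda^{q-1}+\lambda^{1-q}\big)\label{K_first}\\
&=&4[q-2]+(6-q)\big(\lambda^{q-1}+\lambda^{1-q}\big)\,.\label{K_second}
\end{IEEEeqnarray}
The two expressions for $K$ agree by~(\ref{bracket_identity}).

\case{$q\leq6$.}
We have $K>0$, by~(\ref{K_first}) if $q\leq2$ and by~(\ref{K_second}) if $2<q\leq6$. Hence $J>0$ everywhere. A proper local diffeomorphism between connected surfaces is a covering map. Since $\PP$ is simply connected, $\Psi$ is bijective.

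\case{$q>6$.}
As $\lambda\to\infty$ we have $[q-2]\sim\lambda^{q-3}$, so $K\to-\infty$ by~(\ref{K_second}). Fix $\lambda$ with $K+2(q+2)<0$, and for each $g$ choose
\[ \alpha=\lambda^{-(q+1)/2}\sqrt{1+g^2}\,,\qquad\delta=\lambda^{(q+1)/2}\sqrt{1+g^2}\,. \]
Formula~(\ref{Jacobian}) becomes
\[ J=(q+2)\big([q]+2\big)+g^2\big(K+2(q+2)\big)\,, \]
which is negative for large $g$. Fix such a matrix $B$, and call the point with negative Jacobian $X_0$.

Because $\Psi$ is proper, the sum of the signs of $J$ over the preimages of a regular value does not depend on the value. In a basis that diagonalizes $B$, Lemma~\ref{lem:Normal} shows that a diagonal value has exactly one preimage, which is diagonal. There $g=0$ and $J>0$, so the sum is $+1$. A small neighborhood of $X_0$ on which $J<0$ has an open image, and by Sard's theorem that image contains a regular value. This value has a preimage with $J<0$, and hence at least two more with $J>0$.
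\end{IEEEproof}

\subsubsection{Applications}
Taking $a=b=1$ and $c=7$ settles the conjecture.

\begin{cor}\label{cor:AH}
There are real positive definite $2\times2$ matrices $B$ and $P$ for which $XBX^7BX=P$ has at least three real positive definite solutions. The Armstrong--Hillar conjecture is false.
\end{cor}

\begin{exmp}\label{exmp:Integer}
Uniqueness already fails for small integer matrices. Let
\[ B=\begin{bmatrix}1&20\\20&401\end{bmatrix},\qquad X_0=\begin{bmatrix}9&0\\0&1\end{bmatrix},\qquad P=X_0BX_0^7BX_0\,. \]
Scaling $X_0$ to determinant one gives $\lambda=3$, and $q=7$. Then
\[ [7]<821\,,\qquad\alpha^2\lambda^8=6561\,,\qquad\delta^2\lambda^{-8}<25\,,\qquad K<4[5]-729<-364\,. \]
By~(\ref{Jacobian}), $J<9\cdot7407-400\cdot364<0$. If $X_0$ were the only solution of $XBX^7BX=P$, the sum of signs in the preceding proof would be $-1$. The equation therefore has a second solution.
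\end{exmp}

\subsection{The Jacobian Formula}\label{sec:Two:Jacobian}
The real symmetric $2\times2$ matrices have the basis
\[ I\,,\qquad E\equiv\begin{bmatrix}1&0\\0&-1\end{bmatrix},\qquad F\equiv\begin{bmatrix}0&1\\1&0\end{bmatrix}. \]
For tangent vectors $Y_1,Y_2$ at $X\in\PP$, let $\omega_X(Y_1,Y_2)$ be the determinant of the triple $(X,Y_1,Y_2)$ in this basis. The congruence $Y\mapsto GYG^T$ has determinant $(\det G)^3$. Thus $\omega$ is an area form on $\PP$ that is invariant under congruence by $\mathrm{SL}_2(\mathbb{R})$, and in particular under rotation of coordinates.

\begin{lem}\label{lem:Jacobian}
For $X$ and $B$ as in~(\ref{frame}), the Jacobian of $\Psi$ at $X$ with respect to $\omega$ is given by~(\ref{Jacobian}) and~(\ref{K_first}).
\end{lem}
\begin{IEEEproof}
Congruence by $X^{1/2}$ carries $(I,E,F)$ to $(X,XE,F)$, so $XE$ and $F$ are tangent vectors at $X$ with $\omega_X(XE,F)=1$. Put $Z=X^q$ and $G=XBZ^{1/2}$, so that $\Psi(X)=GG^T$. If a dot denotes differentiation along a tangent vector $\dot X$, the product rule gives
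\begin{equation}\label{derivative}
G^{-1}\dot\Psi\,G^{-T}=M+M^T+Z^{-1/2}\dot ZZ^{-1/2}\,,\qquad
M\equiv Z^{-1/2}\big(B^{-1}X^{-1}\dot XB\big)Z^{1/2}\,.
\end{equation}
In forming $M$, the conjugation multiplies the upper right entry by $\lambda^{-q}$ and the lower left entry by $\lambda^q$.

\case{$\dot X=XE$.}
Here $Z^{-1/2}\dot ZZ^{-1/2}=qE$ and
\[ B^{-1}X^{-1}\dot XB=\begin{bmatrix}1+2g^2&2g\delta\\-2g\alpha&-1-2g^2\end{bmatrix}. \]
The right side of~(\ref{derivative}) is therefore
\begin{equation}\label{column_one}
(q+2+4g^2)\,E+2g\big(\delta\lambda^{-q}-\alpha\lambda^q\big)F\,.
\end{equation}

\case{$\dot X=F$.}
At a diagonal matrix, the derivative of a matrix function multiplies each entry by the corresponding divided difference~\cite[Section~V.3]{Bha97}. Hence $\dot Z=[q]F=Z^{-1/2}\dot ZZ^{-1/2}$. Also,
\[ B^{-1}X^{-1}\dot XB=\begin{bmatrix}g(\delta\lambda^{-1}-\alpha\lambda)&\delta^2\lambda^{-1}-g^2\lambda\\ \alpha^2\lambda-g^2\lambda^{-1}&g(\alpha\lambda-\delta\lambda^{-1})\end{bmatrix}. \]
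With $A\equiv\alpha^2\lambda^{q+1}+\delta^2\lambda^{-q-1}$ and $H\equiv\lambda^{q-1}+\lambda^{1-q}$, the right side of~(\ref{derivative}) is
\begin{equation}\label{column_two}
2g\big(\delta\lambda^{-1}-\alpha\lambda\big)E+\big([q]+A-g^2H\big)F\,.
\end{equation}

By the invariance of $\omega$, the Jacobian is the determinant of the coefficients in~(\ref{column_one}) and~(\ref{column_two}). Using $\alpha\delta=1+g^2$,
\begin{IEEEeqnarray*}{rCl}
J&=&(q+2+4g^2)\big([q]+A-g^2H\big)-4g^2\big(A-(1+g^2)H\big)\\
&=&(q+2)\big([q]+A\big)+g^2\big(4[q]+(2-q)H\big)\,.
\end{IEEEeqnarray*}
This is~(\ref{Jacobian}).
\end{IEEEproof}

\section{General Symmetric Words}\label{sec:General}
Associate with $S$ the \emph{walk} $W_0=0,W_1,\ldots,W_L$, where $W_j$ is the number of $B$'s minus the number of $X$'s among $s_1,\ldots,s_j$. For a positive integer $U$, define the \emph{crossing times} by $\tau_0=0$ and
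\[ \tau_{i+1}\equiv\min\{j>\tau_i:|W_j-W_{\tau_i}|=U\}\,, \]
where the minimum of the empty set is $\infty$. Let $R_U$ be the number of indices $i\geq1$ with $\tau_i\leq\ell$.

We say that $S$ is \emph{$(N,U,T)$-oscillating} if there are positions $p_0,\ldots,p_N\leq T$, each occupied by the letter $X$, such that
\begin{equation}\label{oscillation}
(-1)^rW_{p_r}\geq\big(2r+\tfrac32\big)U\quad\mbox{and}\quad
(-1)^rW_j\geq-\big(2r+\tfrac12\big)U\quad\mbox{for $j\leq p_r$}
\end{equation}
for $r=0,\ldots,N$. This property depends only on the first $T$ letters.

\subsection{Main Results on Multiplicity}\label{sec:General:Main}
Our first result bounds the number of solutions, with no genericity assumption on the data.

\begin{thm}[Finiteness]\label{thm:Finite}
If $X$ occurs $m\geq1$ times in the symmetric word $S$, then $\nu(S)\leq m(2m-1)^2$.
\end{thm}
\begin{IEEEproof}
Normalize the equation as in Lemma~\ref{lem:Normal}. We may assume $P_{+-}>0$. Every solution then has the form
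\[ X=\begin{bmatrix}x\sqrt{1+y^2}&y\\y&x^{-1}\sqrt{1+y^2}\end{bmatrix},\qquad x,y>0\,, \]
and the solutions form a compact subset $\Sigma$ of the open quadrant. A point of the quadrant lies in $\Sigma$ if and only if $\Phi_{++}=P_{++}$ and $\Phi_{--}=P_{--}$ there.

By~(\ref{expansion}), $\Phi_{++}$ is a nonconstant polynomial with nonnegative coefficients in the entries of $X$. Each entry is positive and has positive derivative in $y$, so $\partial\Phi_{++}/\partial y>0$. The level set $\{\Phi_{++}=P_{++}\}$ is therefore the graph of a real analytic function $y=\varphi(x)$ on an open set $\Omega\subset(0,\infty)$.

Suppose $\Sigma$ is infinite. It then has an accumulation point on this graph, so the analytic function $\Phi_{--}(x,\varphi(x))-P_{--}$ vanishes on a whole component $\Omega_0$ of $\Omega$. Thus $\Omega_0$ lies in the projection of $\Sigma$ to the $x$-axis. That projection is a compact subset of $\Omega$, so the endpoints of $\Omega_0$ belong to $\Omega$, which is impossible. Hence $\Sigma$ is finite.

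Since positive definiteness is an open condition, each solution is an isolated point of the variety of real symmetric matrices satisfying~(\ref{equation}). Milnor's theorem~\cite{Mil64} states that a variety in $\mathbb{R}^n$ defined by polynomials of degree at most $m$ has at most $m(2m-1)^{n-1}$ connected components. Take $n=3$.
\end{IEEEproof}

Our second result shows that no bound holds independently of the word, even if only typical words are considered.

\begin{thm}[Multiplicity of almost all words]\label{thm:AlmostAll}
For every $N\geq1$, the proportion of symmetric words $S$ of length $L$ with $\nu(S)\geq N$ tends to one as $L\to\infty$.
\end{thm}
\begin{IEEEproof}
Lemma~\ref{lem:Criterion} (Section~\ref{sec:General:Criterion} below) shows that $\nu(S)\geq N$ whenever $S$ is $(N,U,T)$-oscillating for some $U\geq3$ and
\begin{equation}\label{long_enough}
W_L+\frac{mU}{4T}>2UR_U+2U+1\,.
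\end{equation}
Choose an infinite sequence of letters by independent fair coin tosses, and let $W(\cdot)$ be its walk, interpolated linearly. Let $V$ consist of the first $\ell$ letters. We will show that, almost surely, all three words~(\ref{halves}) satisfy these hypotheses once $\ell$ is large enough. The probability that they do so then tends to one as $\ell\to\infty$, which is the assertion of the theorem.

Oscillation: Strassen's law of the iterated logarithm~\cite{Str64} states that, almost surely, the limit points in $C[0,1]$ of the functions
\[ \theta\mapsto W(T\theta)\big/\sqrt{2T\log\log T}\,,\qquad T=3,4,\ldots, \]
are exactly the absolutely continuous functions $f$ with $f(0)=0$ and $\int_0^1f'^2\leq1$. Let $z$ be the piecewise linear function with $z(0)=0$ and vertices
\[ z\Big(\frac{r+1}{N+2}\Big)=(-1)^r(2r+2)\,,\qquad r=0,\ldots,N+1\,. \]
Fix $\eta>0$ so small that $\eta z$ is such a limit point, and put $U=\lfloor\eta\sqrt{2T\log\log T}\rfloor$. Almost surely, there is an integer $T$ for which
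\begin{equation}\label{Strassen}
U\geq8\,,\qquad U^2>8T\,,\qquad |W(T\theta)-Uz(\theta)|\leq U/4\quad\mbox{for $0\leq\theta\leq1$.}
\end{equation}
Fix this $T$ and let $T_r=\lfloor T(r+1)/(N+2)\rfloor$. By~(\ref{Strassen}),
\[ (-1)^rW_{T_r}\geq\big(2r+\tfrac74\big)U-1\quad\mbox{and}\quad(-1)^rW_j\geq-\big(2r+\tfrac14\big)U\quad\mbox{for $j\leq T_r$.} \]
For odd $r\leq N$, let $p_r$ be the last position of an $X$ at or before $T_r$. It exists because $W_{T_r}<0$, and $W_{p_r}\leq W_{T_r}$. For even $r\leq N$, let $p_r$ be the first position of an $X$ after $T_r$. Then $p_r\leq T_{r+1}\leq T$ because $W_{T_{r+1}}<0<W_{T_r}$, and $W_j\geq W_{T_r}-1$ for $T_r\leq j\leq p_r$. Since $U\geq8$, (\ref{oscillation}) holds for both parities. The words~(\ref{halves}) are thus $(N,U,T)$-oscillating for all $\ell\geq T$.

Inequality~(\ref{long_enough}): For each fixed integer $U$, the gaps between crossing times of the infinite walk are independent and identically distributed with mean $U^2$. By the strong law of large numbers, almost surely and simultaneously for all $U$,
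\[ R_U/\ell\to U^{-2}\,,\qquad m/\ell\to1\,,\qquad W_L/\ell\to0\,. \]
After division by $\ell$, the left side of~(\ref{long_enough}) tends to $U/(4T)$ and the right side tends to $2/U$. Since $U^2>8T$, (\ref{long_enough}) holds for all large $\ell$.
\end{IEEEproof}

\rem The data and solutions in Theorem~\ref{thm:AlmostAll} are real. Taking direct sums with an identity matrix gives at least as many solutions in every size $n\geq2$.

\subsubsection{Applications}
The criterion used in the last proof also gives explicit words with many solutions.

\begin{exmp}\label{exmp:Zigzag}
Let $n=N+1\geq2$, and let $Y_r$ denote $B$ for even $r$ and $X$ for odd $r$. Put
\[ V=Y_0^{8}\,Y_1^{24}\cdots Y_N^{8(2N+1)}\,(XB)^{150n^4},\qquad S=VV^{\rm rev}\,. \]
At the end of the run of $Y_r$ the walk equals $(-1)^r\,8(r+1)$. Let $p_r$ be the last position of this run if $r$ is odd, and the position following it if $r$ is even. Then~(\ref{oscillation}) holds with $U=4$ and $T=8n^2+1\leq9n^2$.

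Crossing times are at least four apart, and at most one occurs in the alternating tail of $V$, so $R_4\leq2n^2+1$. Also $W_L\geq-16n$ and $m\geq300n^4$. Hence
\[ W_L+m/T\geq33n^2-16n>16n^2+17\geq8R_4+9\,, \]
which is~(\ref{long_enough}). This word has $\nu(S)\geq N$ and length at most $604(N+1)^4$.
\end{exmp}

Together with Theorem~\ref{thm:Finite}, the example shows that the worst case grows polynomially.

\begin{cor}\label{cor:Growth}
There is a constant $c_0>0$ such that the largest value of $\nu(S)$ over symmetric words of length at most $L$ lies between $c_0L^{1/4}$ and $4L^3$.
\end{cor}

Finiteness does not extend to all sizes. Let $X_1\neq X_2$ solve the equation of Corollary~\ref{cor:AH}. For each orthogonal projection $\Pi$ of rank one on $\mathbb{R}^2$, the positive definite matrix
\[ X_1\otimes\Pi+X_2\otimes(I-\Pi) \]
solves $S(X,B\otimes I)=P\otimes I$. This $4\times4$ equation therefore has a whole circle of solutions. The same construction applied to the examples of~\cite{AH07} gives size six.

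\smallskip

It remains to prove Lemma~\ref{lem:Criterion}. The next two subsections supply conditions~(\ref{alternation}) and~(\ref{separation}) in turn.

\subsection{The First Exit Property}\label{sec:General:Exit}
For each position $j$ with $s_j=X$, define its \emph{height},
\[ h(j)\equiv\xi_1+\cdots+\xi_{j-1}+\xi_j/2\,. \]
Which diagonal entry of the word dominates is decided by the side on which the heights first leave the interval $(-u/2,u/2)$.

\begin{lem}\label{lem:Exit}
Fix $\mu$, $u$ and a sign $\varepsilon$. Suppose that $s_p=X$, that $\varepsilon h(p)>u/2$, and that $\varepsilon h(j)>-u/2$ for all $j\leq p$ with $s_j=X$. Then $D_\varepsilon(\mu,u)>D_{-\varepsilon}(\mu,u)$.
\end{lem}
\begin{IEEEproof}
Let $\sigma$ be any path with $\sigma_0=-\varepsilon$. We construct a path of strictly larger exponent that starts at $\varepsilon$ and has the same final sign.

\case{$\sigma$ switches at or before $p$.}
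Let $j$ be its first switch, and change $\sigma_0,\ldots,\sigma_{j-1}$ from $-\varepsilon$ to $\varepsilon$. This removes one switch. By~(\ref{exponent}) the exponent increases by $2\varepsilon h(j)+u>0$.

\case{$\sigma$ does not switch at or before $p$.}
Change $\sigma_0,\ldots,\sigma_{p-1}$ from $-\varepsilon$ to $\varepsilon$. This creates a switch at $p$, which is allowed because $s_p=X$. The exponent increases by $2\varepsilon h(p)-u>0$.

\smallskip
Now take a path attaining $D_{-\varepsilon}$. Apply the construction, reverse the resulting path, and apply the construction again. The final path has both ends equal to $\varepsilon$ and has exponent greater than $D_{-\varepsilon}$.
\end{IEEEproof}

\subsection{The Crossing Estimate}\label{sec:General:Crossing}
A path can raise its exponent by switching at turning points of the walk. When each switch costs at least $2U$, fluctuations smaller than $U$ are of no use to it.

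\begin{lem}\label{lem:Crossing}
If $U$ is a positive integer and $u\geq2U$, then $D_+(0,u)\leq2UR_U+2U+1$.
\end{lem}
\begin{IEEEproof}
When $\mu=0$ we have $\xi_j=W_j-W_{j-1}$. Write $W_j=W'_j+e_j$, where $W'_j=W_{\tau_i}$ for $\tau_i\leq j<\tau_{i+1}$. Then $e_0=0$ and $|e_j|\leq U$, and $W'$ makes $R_U$ jumps of size $U$ up to time $\ell$.

Given a path, put $a_j=(\sigma_{j-1}+\sigma_j)/2$, and let $k'$ count its switches at positions $1,\ldots,\ell$. The difference $|a_j-a_{j+1}|$ is at most the number of switches at $j$ and $j+1$, so $\sum_{j<\ell}|a_j-a_{j+1}|\leq2k'$. Summation by parts gives
\begin{IEEEeqnarray*}{rCl}
\sum_{j=1}^\ell a_j\xi_j&=&\sum_{j=1}^\ell a_j\big(W'_j-W'_{j-1}\big)+a_\ell e_\ell+\sum_{j=1}^{\ell-1}(a_j-a_{j+1})\,e_j\\
&\leq&UR_U+U+2Uk'\,.
\end{IEEEeqnarray*}
After subtracting the cost $uk'\geq2Uk'$, the first $\ell$ letters contribute at most $UR_U+U$ to~(\ref{exponent}). By symmetry the same bound holds for the last $\ell$ letters. A central letter, if present, contributes at most one.
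\end{IEEEproof}

\subsection{The Oscillation Criterion}\label{sec:General:Criterion}
We can now verify both hypotheses of Lemma~\ref{lem:Sufficient}.

\begin{lem}\label{lem:Criterion}
Let $N,T\geq1$ and $U\geq3$ be integers. If $S$ is $(N,U,T)$-oscillating and satisfies~(\ref{long_enough}), then $\nu(S)\geq N$.
\end{lem}
\begin{IEEEproof}
Take $\mu_1=U/(4T)$ and $u_r=(4r+2)U$ for $r=0,\ldots,N$.

For $u\geq u_0=2U$, Lemma~\ref{lem:Crossing} bounds $D_+(0,u)$ by the right side of~(\ref{long_enough}). The constant path gives $D_+(\mu_1,u)\geq W_L+\mu_1m$, which is the left side. Any $\kappa$ strictly between the two sides satisfies~(\ref{separation}).

Next let $0\leq\mu\leq\mu_1$. If the $i$th occurrence of $X$ is at position $j\leq T$, then
\[ h(j)=W_j+\tfrac12+\mu\big(i-\tfrac12\big)\,,\quad\mbox{so}\quad|h(j)-W_j|\leq\tfrac12+U/4<U/2\,. \]
Combining this with~(\ref{oscillation}) gives
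\[ (-1)^rh(p_r)>(2r+1)U=u_r/2\quad\mbox{and}\quad(-1)^rh(j)>-u_r/2 \]
for all $j\leq p_r$ with $s_j=X$. Lemma~\ref{lem:Exit}, with $\varepsilon=(-1)^r$, yields~(\ref{alternation}). Lemma~\ref{lem:Sufficient} now gives $\nu(S)\geq N$.
\end{IEEEproof}

\section{Conclusions}\label{sec:Conclusions}
The conjectures on uniqueness and finiteness for symmetric word equations have opposite answers for $2\times2$ matrices. Theorem~\ref{thm:Threshold} disproves uniqueness and locates the exact threshold, $c=6a$, for the words $X^aB^bX^cB^bX^a$. Theorem~\ref{thm:AlmostAll} shows that almost every long word admits equations with any prescribed number of solutions or more. Theorem~\ref{thm:Finite} shows that the number of solutions is nevertheless always finite, and at most cubic in the length of the word.

Three questions are not answered here. We have not characterized all symmetric words with $\nu(S)=1$. The true order of growth in Corollary~\ref{cor:Growth} is undetermined. Finally, finiteness holds in size two and fails from size four onward, and our arguments do not decide size three.

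\begin{thebibliography}{9}
\bibitem{HJ04} C.~J. Hillar and C.~R. Johnson, ``Symmetric word equations in two positive definite letters,'' \emph{Proc. Amer. Math. Soc.}, vol.~132, pp.~945--953, 2004.
\bibitem{LL06} J.~Lawson and Y.~Lim, ``Solving symmetric matrix word equations via symmetric space machinery,'' \emph{Linear Algebra Appl.}, vol.~414, pp.~560--569, 2006.
\bibitem{AH07} S.~N. Armstrong and C.~J. Hillar, ``Solvability of symmetric word equations in positive definite letters,'' \emph{J. London Math. Soc. (2)}, vol.~76, pp.~777--796, 2007.
\bibitem{Viro01} O.~Viro, ``Dequantization of real algebraic geometry on logarithmic paper,'' in \emph{European Congress of Mathematics (Barcelona, 2000)}, vol.~I. Basel: Birkh\"auser, 2001, pp.~135--146.
\bibitem{FLM01} D.~S. Fisher, P.~Le~Doussal, and C.~Monthus, ``Nonequilibrium dynamics of random field Ising spin chains: Exact results via real space renormalization group,'' \emph{Phys. Rev. E}, vol.~64, 066107, 2001.
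\bibitem{Mir40} C.~Miranda, ``Un'osservazione su un teorema di Brouwer,'' \emph{Boll. Un. Mat. Ital. (2)}, vol.~3, pp.~5--7, 1940.
\bibitem{Bha97} R.~Bhatia, \emph{Matrix Analysis}. New York: Springer, 1997.
\bibitem{Mil64} J.~Milnor, ``On the Betti numbers of real varieties,'' \emph{Proc. Amer. Math. Soc.}, vol.~15, pp.~275--280, 1964.
\bibitem{Str64} V.~Strassen, ``An invariance principle for the law of the iterated logarithm,'' \emph{Z. Wahrscheinlichkeitstheorie verw. Gebiete}, vol.~3, pp.~211--226, 1964.
\end{thebibliography}

\end{document}
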